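\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amssymb}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\numberwithin{prop}{section}
\numberwithin{cor}{section}
\numberwithin{lem}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[The Dixmier property for wild quivers]{The Dixmier property for wild quivers and rigidity of algebras generated by elements with given spectrum and scalar sum}
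\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a connected quiver which is neither Dynkin nor extended Dynkin. We prove that for $\lambda\neq0$ every endomorphism of the deformed preprojective algebra $\Pi^\lambda(Q)$ fixing the vertices is an automorphism. For $\lambda=0$ the same holds if the linear part is invertible. These are the analogues for wild quivers of the Dixmier and Jacobian conjectures. We deduce that a wild algebra generated by elements with given spectra and scalar sum determines the spectra and the sum up to affine substitutions. If such an algebra has no finite dimensional representations, a homomorphism from it to another one cannot decrease the Euler characteristic, and preserves it only if it is an isomorphism.
\end{abstract}

\maketitle
\section*{Introduction}

Tuples of diagonalizable operators with prescribed spectra and scalar sum are studied in operator theory and in the theory of Fuchsian systems. Which polynomial substitutions turn the solutions of one such problem into solutions of another, and when are they invertible? This is a question about homomorphisms between the following algebras. All homomorphisms are assumed to be unital.

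\begin{definition}
Let $M_1,\dots,M_n\subset\CC$ be finite sets with $d_i=|M_i|\ge2$, and let $\mu\in\CC$. Put
\[
A_{M_1,\dots,M_n;\mu}=\CC\Big\langle x_1,\dots,x_n\ \Big|\ \prod_{m\in M_i}(x_i-m)=0,\ \sum_{i=1}^n x_i=\mu\Big\rangle .
\]
The Euler characteristic of this presentation is $\chi=2-\sum_i(1-1/d_i)$.
\end{definition}

The growth of these algebras was found in \cite{VMS}. Mellit \cite{Mel} identified them with corners of the deformed preprojective algebras of Crawley-Boevey and Holland \cite{CBH}. For a finite connected quiver $Q$ (loops are allowed) with vertex set $I$ and double $\bar Q$, and for $\lambda\in\CC^I$, these are
\[
\Pi^\lambda(Q)=\CC\bar Q/(\rho),\qquad \rho=\sum_{a\in Q}[a,a^*]-\sum_{i\in I}\lambda_ie_i .
\]
Namely, $A_{M_1,\dots,M_n;\mu}=e_c\Pi^\lambda(Q)e_c$, where $Q$ is the star with center $c$ and legs of lengths $d_i-1$. We call $Q$ \emph{wild} if it is neither Dynkin nor extended Dynkin; a single loop counts as extended Dynkin. A star is wild exactly when $\chi<0$.

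The results of \cite{Mel} on centers and identities concern extended Dynkin quivers, which give deformations of Kleinian singularities. So do the solutions of the isomorphism problem in types $A$ and $D$ \cite{BJ,Lev,Cas} and the Morita classification for very generic parameters \cite{Tik}. Here we treat all wild quivers. Our main result is the following.

\begin{thm}\label{thmD}
Let $Q$ be wild and let $\varphi$ be an endomorphism of $\Pi^\lambda(Q)$ which fixes every $e_i$. Then $\varphi$ is an automorphism in each of the following cases:
\begin{enumerate}
\item $\lambda\neq0$;
\item $\lambda=0$, and $\varphi$ preserves the ideal $\mathfrak m$ generated by the arrows and is invertible on $\mathfrak m/\mathfrak m^2$.
\end{enumerate}
\end{thm}

For example, for $g\ge2$ every endomorphism of
\[
\CC\langle x_1,y_1,\dots,x_g,y_g\rangle\big/\big([x_1,y_1]+\dots+[x_g,y_g]-1\big)
\]
is an automorphism. For $g=1$ this statement is Dixmier's conjecture \cite{Dix}. Case (2) corresponds in the same way to the Jacobian conjecture in the plane, but its hypothesis is imposed at the origin only. Our proof uses wildness and gives nothing for $g=1$. The closest earlier results known to us concern free algebras: the Jacobian theorem of Dicks, Lewin and Schofield \cite{DL,Sch} and Augat's free Grothendieck theorem \cite{Aug}.

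For stars we need no assumption on the idempotents. Let $A=A_{M_1,\dots,M_n;\mu}$ and $A'=A_{M'_1,\dots,M'_{n'};\mu'}$ have negative Euler characteristics $\chi$ and $\chi'$. The next theorem resembles Kneser's theorem on maps of surfaces \cite{Kne}.

\begin{thm}\label{thmK}
Suppose that $A$ has no nonzero finite dimensional representation, and let $\varphi:A\to A'$ be a homomorphism. Then $\chi\le\chi'$, with equality if and only if $\varphi$ is an isomorphism. In particular, every endomorphism of $A$ is an automorphism.
\end{thm}

The hypothesis holds outside a countable union of hyperplanes in the space of parameters, as one sees by taking traces. It cannot be dropped, because of maps $A\to\CC\to A$. The last theorem does not need it.

\begin{thm}\label{thmT}
The algebras $A$ and $A'$ are isomorphic if and only if $n=n'$ and, after a renumbering,
\[
M_i=\tau M_i'+b_i,\qquad \mu=\tau\mu'+b_1+\dots+b_n
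\]
for some $\tau\in\CC^\times$ and $b_i\in\CC$.
\end{thm}

For instance, take the algebra generated by $n\ge5$ idempotents with sum $\mu\notin\mathbb Q$. It maps to the algebra of $n$ idempotents with sum $\mu'$ only for $\mu'=\mu$ and $\mu'=n-\mu$, and every such map is bijective.

The proof of Theorem \ref{thmD} goes as follows. A homomorphism has a degree, defined by Hochschild homology. As for maps of manifolds, a nonzero degree splits off a complex which measures the failure of invertibility. This complex has length two, so on a variety of representations it is exact everywhere or fails to be exact in codimension at most two. Wildness excludes the second possibility. We then return from representations to the algebra by degree bounds which are independent of the dimension; bounds of this kind are also central in \cite{Aug}. To have enough representations we reduce modulo large primes, an idea used for Weyl algebras in \cite{Tsu,BK}.

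\section{The degree of a homomorphism}

Throughout, $Q$ is wild, $\Pi=\Pi^\lambda(Q)$, and $\Pi_{\le d}$ is the span of the paths of length at most $d$. For $\alpha\in\ZZ^I$ put
\[
q(\alpha)=\sum_i\alpha_i^2-\sum_{a:i\to j\text{ in }Q}\alpha_i\alpha_j,\qquad p(\alpha)=1-q(\alpha).
\]
Let $(\,,)$ be the symmetric form with $(\alpha,\alpha)=2q(\alpha)$, and let $\varepsilon_i$ be the coordinate vectors. The following facts hold over every field \cite[Section 2]{CK}.
\begin{enumerate}
\item[(F1)] $\gr\Pi=\Pi^0(Q)$.
\item[(F2)] $\Pi$ is 2-Calabi--Yau. It has a bimodule resolution of length two by finite sums of the bimodules $\Pi e_i\otimes e_j\Pi$.
\item[(F3)] For finite dimensional modules, $\Ext^2(U,W)\cong\Hom(W,U)^*$ and $\dim\Ext^1(U,U)=2\dim\End(U)-2q(\underline{\dim}\,U)$.
\end{enumerate}
The center of $\Pi^0(Q)$ is $\CC$ \cite[Proposition 8.2.2]{CBEG}, and by (F1) so is the center of $\Pi$. By Calabi--Yau duality \cite{VdB}, the space $HH_2(\Pi)$ is therefore one dimensional. The cap product with any of its nonzero elements is an isomorphism $HH^k(\Pi,M)\to HH_{2-k}(\Pi,M)$ for every complex of bimodules $M$.

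A Hochschild cycle $\sum a_0\otimes a_1\otimes a_2$ and a finite dimensional module $U$ give a bilinear form on $\Ext^1(U,U)=HH^1(\Pi,\End_\CC U)$. On derivations it is
\begin{equation}\label{eqForm}
\langle\xi,\eta\rangle=\sum\tr_U\big(a_0\,\xi(a_1)\,\eta(a_2)\big),
\end{equation}
and it depends only on the homology class. We compute Hochschild and cyclic homology of $\Pi$ by the normalized complex relative to the separable algebra $\CC^I$. Put
\[
\Omega=\sum_{a\in Q}(1\otimes a\otimes a^*-1\otimes a^*\otimes a).
\]

\begin{lem}\label{lemHC}
The Chern characters $\ch(e_i)$ form a basis of $HC_2(\Pi)$. The chain $\Omega$ is a cycle, it spans $HH_2(\Pi)$, and its image in $HC_2(\Pi)$ is $-\sum\lambda_i\ch(e_i)$.
\end{lem}
\begin{proof}
The first statement is a case of Block's theorem \cite{Blo}. Indeed, in positive weights the graded algebra $\Pi^0(Q)$ has $HC_k\subset HH_{k+1}$, and this vanishes for $k\ge2$. Filtering the cyclic complex of $\Pi$ we get $HC_2(\CC^I)\cong HC_2(\Pi)$.

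For $\sigma=\sum_a a\otimes a^*$ we have $b\sigma=\sum\lambda_ie_i$ and $B\sigma=\Omega$. Hence $b\Omega=-Bb\sigma=0$, and the formula for the image follows. So the class of $\Omega$ is nonzero if $\lambda\ne0$. If $\lambda=0$, it is nonzero because its form \eqref{eqForm} for $U=\Pi/\mathfrak m$ is the standard symplectic form on $(\mathfrak m/\mathfrak m^2)^*$.
\end{proof}

A \emph{full corner} is an algebra $A=e\Pi e$, where $e$ is a sum of some of the $e_i$ and $\Pi e\Pi=\Pi$. We use the Morita equivalence to identify the modules, $K_0$, and Hochschild and cyclic homology of $A$ with those of $\Pi$. This respects \eqref{eqForm}. The \emph{degree} of a homomorphism $\varphi:A\to A'$ of full corners is the number defined by $\varphi_*\Omega=(\deg\varphi)\Omega'$. Isomorphisms have nonzero degree. By Lemma \ref{lemHC},
\begin{equation}\label{eqDeg}
\sum_i\lambda_i\,\ch(\varphi_*[e_i])=\deg\varphi\cdot\sum_j\lambda'_j\ch(e'_j).
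\end{equation}

\begin{cor}\label{corDeg}
In both cases of Theorem \ref{thmD} we have $\deg\varphi\ne0$.
\end{cor}
\begin{proof}
In case (1), \eqref{eqDeg} gives $\deg\varphi=1$. In case (2), $\varphi_*\Omega$ defines a nondegenerate form on $(\mathfrak m/\mathfrak m^2)^*$.
\end{proof}

\section{Representations in positive characteristic}

A \emph{reduction} is a base change $R\to\FF$, where $R\subset\CC$ is a finitely generated ring and $\FF$ is the algebraic closure of a finite field, of characteristic $\ell$. We always take $R$ so large that the finitely many elements and identities under discussion are defined over $R$, and that finitely many given nonzero numbers are units. In particular, $\ell$ is as large as we wish. By (F1), over any field $\Pi_{\le d}$ is the span of paths of length at most $d$ modulo the relations $u\rho v$ of degree at most $d$. So a linear equation for elements of bounded degree is a finite linear system over $R$. If it is solvable in all such reductions, then it is solvable over $\CC$.

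In Sections 2--4 we work over $\FF$. Call a vector $\beta\in\ZZ_{>0}^I$ \emph{interior} if $(\beta,\varepsilon_i)<0$ for all $i$. Such vectors exist by the Perron--Frobenius theorem, because $Q$ is wild. Fix one, independent of the reduction, and put
\[
\alpha=\ell\beta,\qquad V=\bigoplus_i\FF^{\alpha_i},\qquad G=\prod_iGL_{\alpha_i}.
\]
Let $X\subset\Rep(\bar Q,\alpha)$ be the scheme of $\Pi$-module structures on $V$, and let $X^0$ be the same scheme for $\lambda=0$. The trace of $\rho$ vanishes identically, since $\ell$ divides $\alpha$. So both schemes are given by $D=\sum\alpha_i^2-1$ equations.

Let $L$ be the separable closure of a finitely generated extension of $\FF$, and let $U$ be a finite dimensional $\Pi\otimes L$-module. Differentiating the matrices of $U$ gives a map $\operatorname{Der}_\FF(L)\to\Ext^1(U,U)$. Let $\omega_U$ be the pullback of the form \eqref{eqForm} of $\Omega$. In a basis compatible with the $e_i$,
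\[
\omega_U(\delta,\delta')=\sum_{a\in Q}\tr_U(\delta a\cdot\delta'a^*-\delta a^*\cdot\delta'a).
\]
If $\varphi$ is a homomorphism of full corners and $U$ is a module over its target, then \eqref{eqForm} shows that
\begin{equation}\label{eqPull}
\omega_{\varphi^*U}=\deg\varphi\cdot\omega_U .
\end{equation}

\begin{lem}\label{lemRank}
If the composition factors of $U$ have dimension vectors $\gamma_1,\dots,\gamma_r$, then $\rk\omega_U\le2\sum p(\gamma_s)$. If $U$ has dimension vector $\alpha$ and is not absolutely simple, then $\rk\omega_U\le2p(\alpha)-8$.
\end{lem}
\begin{proof}
A triangular basis shows that $\omega_U$ is the sum of the forms of the factors. So for the first statement let $U$ be simple, of dimension vector $\gamma$. As $L$ is separably closed, $\End(U)$ is a purely inseparable field extension of $L$, of some degree $k$. If $k=1$, then $\dim\Ext^1(U,U)=2p(\gamma)$ and we are done.

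If $k>1$, then $\gamma=k\gamma'$, and (F3) gives $2k-2k^2q(\gamma')\ge0$. Thus $q(\gamma')\le0$ and $p(\gamma)\ge1$. Choose $u\in\End(U)\setminus L$ with $u^\ell\in L$, and a basis in which $u$ acts by companion matrices. If $\delta(u^\ell)=0$, all the matrices $\delta a$, $\delta a^*$ commute with $u$. An $L(u)$-linear operator has trace zero over $L$. Hence $\omega_U$ vanishes on a subspace of codimension at most one, and $\rk\omega_U\le2$.

This proves the first statement, and also the second one when $r=1$. For $0\le\gamma\le\alpha$ we use Kac's identity
\[
(\gamma,\alpha-\gamma)=\sum_i(\alpha,\varepsilon_i)\frac{\gamma_i(\alpha_i-\gamma_i)}{\alpha_i}
-\sum_{a:i\to j\text{ in }Q}\alpha_i\alpha_j\Big(\frac{\gamma_i}{\alpha_i}-\frac{\gamma_j}{\alpha_j}\Big)^2 .
\]
If $\gamma\ne0,\alpha$, the right side is at most $-\ell/2$. Indeed, use the first sum if $0<\gamma_i<\alpha_i$ for some $i$, and otherwise use the second sum and the connectedness of $Q$. So for $r\ge2$
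\[
p(\alpha)-\sum_sp(\gamma_s)=1-r-\frac12\sum_s(\gamma_s,\alpha-\gamma_s)\ge1-r+\frac{r\ell}4\ge4 .\qedhere
\]
\end{proof}

For an irreducible closed subset $Z\subset X$, let $U_Z$ be the tautological module over the separable closure of $\FF(Z)$. Dimension estimates like the following are due to Crawley-Boevey \cite{CB1,CB2}. We give a proof which is valid in our characteristic.

\begin{prop}\label{propX}
The schemes $X$ and $X^0$ are normal irreducible complete intersections, nonsingular in codimension three, and $\gr\OO(X)=\OO(X^0)$. If $Z\subset X$ is irreducible of codimension $k\le2$, then $\rk\omega_{U_Z}\ge2p(\alpha)-2k$.
\end{prop}
\begin{proof}
Let $2N$ be the dimension of the symplectic space $\Rep(\bar Q,\alpha)$. Every component of $X$ has dimension at least $2N-D=N+p(\alpha)$. At a simple module $x$ the space $\operatorname{Lie}(G)x$ has dimension $D$, is isotropic, and has $T_xX$ as its orthogonal. So $X$ is smooth at $x$ of dimension $N+p(\alpha)$, and the symplectic form has rank $2p(\alpha)$ on $T_xX$.

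The form $\omega_{U_Z}$ is the restriction of the symplectic form to the generic tangent space of $Z$. A subspace on which this form has rank $2r$ has dimension at most $N+r$. By Lemma \ref{lemRank}, the non-simple modules therefore have codimension at least four. This gives the last statement, and shows that $X$ and $X^0$ are complete intersections, nonsingular in codimension three, hence normal.

The cone $X^0$ is connected, so it is integral. Its equations form a regular sequence and are the leading terms of the equations of $X$. Hence $\gr\OO(X)=\OO(X^0)$, and $X$ is nonempty and integral.
\end{proof}

\section{Equivariant maps of small degree}

In this section $d$ is fixed and $\ell$ is large compared with $d$. Write $\OO_{\le d}$ for the functions on $X$ of degree at most $d$. Call a $G$-module $M$ \emph{acyclic} if $H^{>0}(G,M\otimes T)=0$ for every tensor product $T$ of copies of $V$ and $V^*$.

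\begin{prop}\label{propInv}
\begin{enumerate}
\item The module $\OO_{\le d}$ is acyclic.
\item The space $(\OO_{\le d}\otimes\End_\FF V)^G$ is spanned by the products $w\tr(w_1)\cdots\tr(w_k)$ of total length at most $d$, where $w$ is a path and the $w_j$ are nontrivial cycles.
\item There is a linear map $\pi$ from this space to $\Pi_{\le d}$ which sends such a product to $w$ if $k=0$ and to $0$ if $k>0$.
\item At some point of $X$ the map $\Pi_{\le d}\to\End_\FF V$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
The modules $T$ have good filtrations, so their direct summands are acyclic \cite[II.4.13, II.4.21]{Jan}. Put $\mathfrak g=\operatorname{Lie}G$, $\mathfrak p=\mathfrak g/\FF$ and $\mathcal P=\OO(\Rep(\bar Q,\alpha))$. For $j,k<\ell$ the module $\mathcal P_j\otimes\Lambda^k\mathfrak g$ is such a summand. A quotient of an acyclic module by an acyclic submodule is acyclic. So the exact sequences $0\to\Lambda^{k-1}\mathfrak p\to\Lambda^k\mathfrak g\to\Lambda^k\mathfrak p\to0$ show that $\mathcal P_j\otimes\Lambda^k\mathfrak p$ is acyclic. By Proposition \ref{propX} the finite Koszul complex
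\[
\dots\to\mathcal P_{\le d-4}\otimes\Lambda^2\mathfrak p\to\mathcal P_{\le d-2}\otimes\mathfrak p\to\mathcal P_{\le d}\to\OO_{\le d}\to0
\]
is exact. Hence its kernels and its last term are acyclic. This proves (1), and shows that
\[
\mathcal P_{\le d-2}\otimes\mathfrak g\to\mathcal P_{\le d}\to\OO_{\le d}\to0
\]
stays exact after applying $(-\otimes\End_\FF V)^G$.

In every characteristic, the complete contractions span the invariants of a general linear group in a mixed tensor space, and they are independent when the dimension is at least the number of factors \cite{DP}. Since $\ell$ is large, polarization applies. So the products in (2), with the cycles unordered and taken up to rotation, form a basis of $(\mathcal P_{\le d}\otimes\End_\FF V)^G$. This proves (2).

In the same way, the relations among these products on $X$ are spanned by the products in which one of $w,w_1,\dots,w_k$ is replaced by $u\rho v$. The map $\pi$ kills these relations. Indeed, $u\rho v=0$ in $\Pi$, while $\tr(u\rho v)$ is a combination of traces of nontrivial cycles, because $\tr(e_i)=\alpha_i=0$ in $\FF$. This proves (3).

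For (4), take paths $w_1,\dots,w_k$ forming a basis of $\Pi^0(Q)_{\le d}$, and hence of $\Pi_{\le d}$. The homogeneous polynomial map $w_1\wedge\dots\wedge w_k$, with values in $\Lambda^k\End_\FF V$, is nonzero on $X^0$: evaluate it on the sum of $\Pi^0(Q)/\mathfrak m^{d+1}$ and one dimensional modules with zero arrows. Since $\gr\OO(X)=\OO(X^0)$, it is nonzero on $X$.
\end{proof}

Note that $\pi$ commutes with left and right multiplication by paths, as long as the degree stays at most $d$.

\section{Bounds independent of the characteristic}

Let $r$ be $1$ or $2$. Let $S$ be the Rees algebra of $\OO(X^r)$, with homogenizing variable $t$. It is a graded domain and a complete intersection of $rD$ quadrics. The ring $\bar S=S/tS=\OO((X^0)^r)$ is a graded complete intersection which is nonsingular in codimension three. By Grothendieck's theorem \cite[XI, 3.14]{SGA} it is factorial.

Call a $G^r$-module \emph{twisted} if the scalars in each factor $G$ act on it with weight $1$ or $-1$. The dimension of a finite dimensional twisted module is divisible by $\ell^r$. To see this, take a permutation matrix of order $\ell$ in $G$ which fixes no basis vector. A weight fixed by it has coordinate sum divisible by $\ell$. So $(\ZZ/\ell)^r$ permutes the weights of a twisted module freely.

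For a finitely generated graded $S$-module $M$ with Hilbert series $H_M(z)$, define additive invariants $\nu_k(M)$ by
\[
\frac{H_M(z)}{\ell^rH_S(z)}=\sum_{k\ge0}\nu_k(M)(1-z)^k .
\]

\begin{lem}\label{lemInt}
Suppose $tM=0$. Then $\ell^r\nu_1(M)$ is the rank of $M$ over $\bar S$. If the rank is zero, then $\nu_2(M)\ge0$, with equality only if the support of $M$ has codimension at least three in $\operatorname{Spec}S$. If $M$ is equivariant and twisted, then $\nu_1(M)$ is an integer, and when the rank is zero so is $\nu_2(M)$.
\end{lem}
\begin{proof}
Filter $M$ by shifts of the modules $\bar S/\mathfrak q$, with $\mathfrak q$ a homogeneous prime. The ratio $H_{\bar S/\mathfrak q}/H_S$ equals $1-z$ if $\mathfrak q=0$. It equals $(1-z)(1-z^{\deg f})$ if $\mathfrak q=(f)$ has height one. Otherwise it vanishes to order at least three at $z=1$. This proves the first two statements and shows that the numbers in question lie in $\ell^{-r}\ZZ$.

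If $M$ is twisted, then $H_M/\ell^rH_S$ is a Laurent polynomial with integer coefficients divided by $(1+z)^{rD}$. So these numbers also lie in $\ZZ[1/2]$, and $\ell$ is odd.
\end{proof}

A module \emph{of size $d$} is a module $S\otimes T$, where $T$ is a twisted graded $G^r$-module of dimension at most $d\ell^r$, with degrees between $-d$ and $d$. Maps between such modules are assumed to be equivariant and of degree zero. Put $\kappa=2d^2$.

\begin{lem}\label{lemDiv}
Let $\partial$ be a map between modules of size $d$. Then its nonzero elementary divisors over the discrete valuation ring $S_{(t)}$ have the form $t^j$ with $j\le\kappa$.
\end{lem}
\begin{proof}
The sum of the exponents is at most the degree of a nonzero minor of maximal size, hence at most $\kappa\ell^r$. Let $M=\coker\partial$. The number of exponents equal to $j\ge1$ is the difference of the ranks of $t^{j-1}M/t^jM$ and $t^jM/t^{j+1}M$. By Lemma \ref{lemInt} it is a multiple of $\ell^r$.
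\end{proof}

\begin{prop}\label{propNull}
Let $0\to F_2\xrightarrow{\partial_2}F_1\xrightarrow{\partial_1}F_0\to0$ be a complex of modules of size $d$ which is exact after inverting $t$. Then $t^\kappa H_1=0$ and $t^CH_0=0$, where $C$ depends only on $d$.
\end{prop}
\begin{proof}
We treat the codimensions one, two and higher in turn. ``Bounded'' means bounded in terms of $d$.

The map $\partial_2$ is injective and $S$ is Cohen--Macaulay. So the associated primes of $E=\coker\partial_2$ have height at most one, and $(t)$ is the only possible associated prime of $H_1\subset E$. By Lemma \ref{lemDiv}, $t^\kappa H_1=0$, and the support of $t^\kappa H_0$ has codimension at least two.

Let $M$ be a graded quotient of some $F_k/t^\kappa F_k$, with the grading shifted by at most $\kappa$. We claim that $\nu_2(M)$ is bounded below. Each of the $\kappa$ layers $t^jM/t^{j+1}M$ has at most $d\ell^r$ homogeneous generators, of degree at most $d+2\kappa$. A maximal $\bar S$-independent subset of them spans a free submodule whose quotient has rank zero. A free generator of degree $k$ contributes $-k/\ell^r$ to $\nu_2$, and the quotient contributes a nonnegative number. So each layer has $\nu_2\ge-d(d+2\kappa)$, which proves the claim.

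The claim bounds $\nu_2(H_0/t^\kappa H_0)$ below. The map $y\mapsto\partial_2^{-1}(t^\kappa y)$ embeds $H_1$ in a shift of $F_2/t^\kappa F_2$. Applying the claim to the cokernel, we see that $\nu_2(H_1)$ is bounded above. Therefore
\[
\nu_2(t^\kappa H_0)=\sum_k(-1)^k\nu_2(F_k)+\nu_2(H_1)-\nu_2(H_0/t^\kappa H_0)
\]
is bounded above. By Lemma \ref{lemInt} it is the sum of the nonnegative integers $\nu_2(t^jH_0/t^{j+1}H_0)$ over $j\ge\kappa$. So one of these vanishes for a bounded $j$. By Nakayama's lemma the support $Z$ of $t^jH_0$ has codimension at least three.

Put $B=\operatorname{im}\partial_1=E/H_1$. The local cohomology $H^k_Z(S)$ vanishes for $k\le2$, so $H^1_Z(E)=0$. We get embeddings
\[
t^jH_0\subset H^0_Z(H_0)\hookrightarrow H^1_Z(B)\hookrightarrow H^2_Z(H_1).
\]
The last module is killed by $t^\kappa$. Hence $t^{j+\kappa}H_0=0$.
\end{proof}

\section{Proof of Theorem \ref{thmD}}

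By Corollary \ref{corDeg} it is enough to prove the following statement over $\CC$.

\begin{prop}\label{propMain}
Let $\varphi$ be an endomorphism of a full corner $A=e\Pi e$. If $\deg\varphi\ne0$ and $\varphi$ fixes the classes $[e_i]\in K_0(A)$, then $\varphi$ is an automorphism.
\end{prop}

We keep these hypotheses in the three lemmas below. They imply that $\varphi^*$ preserves dimension vectors in every reduction. Let $P$ be the bimodule resolution of $A$ given by (F2), and let $\varphi_*P$ be its base change along $\varphi$ on both sides. Then $H_0(\varphi_*P)=A\otimes_{\varphi(A)}A$, and multiplication gives a map $\varphi_*P\to A$.

\begin{lem}\label{lemSplit}
There is a homotopy equivalence $\varphi_*P\simeq P\oplus K$ under which multiplication becomes the first projection. Over $\Pi$, the complex $K$ has the form $K_2\xrightarrow{\partial_2}K_1\xrightarrow{\partial_1}K_0$, where the $K_j$ are free bimodules of finite ranks $n_j$ and $n_0-n_1+n_2=0$.
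\end{lem}
\begin{proof}
Let $M$ be a complex of bimodules. Composition with $\varphi_*P\to A$ is the restriction map $\varphi^*:HH^0(A,M)\to HH^0(A,\varphi^*M)$. We have
\[
\varphi_*(\Omega\cap\varphi^*\xi)=\varphi_*\Omega\cap\xi=\deg\varphi\cdot\Omega\cap\xi ,
\]
so this map is injective. Taking for $M$ the cone of $\varphi_*P\to A$, we see that the map $A\to M$ is zero. This gives the splitting in the derived category.

As a summand of $\varphi_*P$, the complex $K$ is represented by finitely generated projectives in degrees $0,1,2$. The class of $P$ is a combination of the classes $[e_i]\otimes[e_j]$, which $\varphi$ fixes. Hence $[K]=0$. Adding contractible complexes, we make $K_0$ and $K_1$ free. Then $K_2$ is stably free, and one more addition gives the stated form.
\end{proof}

\begin{lem}\label{lemExact}
In every reduction, the complex $W^*\otimes_\Pi K\otimes_\Pi U$ is exact for all $U,W\in X$.
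\end{lem}
\begin{proof}
Fix $W\in X(\FF)$. As $U$ varies we obtain a complex of length two of free $\OO(X)$-modules. Suppose that $Z$ is a component of the support of its homology. Over a Cohen--Macaulay local ring of dimension at least three, a free complex of length two with homology of finite length is exact, by the acyclicity lemma and the Auslander--Buchsbaum formula. So $Z$ has codimension at most two.

Put $U=U_Z$, and extend the scalars of $W$ to the field of $U$. By Proposition \ref{propX} and \eqref{eqPull}, $\rk\omega_{\varphi^*U}\ge2p(\alpha)-4>0$. By Lemma \ref{lemRank}, $\varphi^*U$ is simple.

The complex $W^*\otimes K\otimes U$ is not exact and has Euler characteristic zero. So it has homology in degree $0$ or $2$. By Lemma \ref{lemSplit}, the dual of its homology in degree $j$ is a summand of $\Ext^j(\varphi^*U,\varphi^*W)$. By (F3) there is a nonzero map between $\varphi^*U$ and $\varphi^*W$, in one direction or the other. These modules have equal dimension, so they are isomorphic. But $\varphi^*W$ is defined over $\FF$, so $\omega_{\varphi^*W}=0$. This is a contradiction.
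\end{proof}

\begin{lem}\label{lemEpi}
Multiplication $A\otimes_{\varphi(A)}A\to A$ is bijective over $\CC$ and in every reduction. In other words, $\varphi$ and its reductions are epimorphisms of rings.
\end{lem}
\begin{proof}
We must show that $\partial_1$ is surjective. It suffices to solve $\partial_1s=1$ in every reduction, where $s$ is a matrix over $\Pi^{\mathrm{op}}\otimes\Pi$ whose degree is bounded independently of the reduction.

Take $r=2$ in Section 4. Evaluate $K$ on $X\times X$, and multiply both differentials by a fixed power of $t$ so that their entries lie in $S$. We obtain a complex $F$ in which $F_j$ is a shift of $S\otimes(V^*\otimes V)^{n_j}$. Its terms have size $d$, with $d$ independent of the reduction. By Lemma \ref{lemExact} it is exact after inverting $t$.

We use Proposition \ref{propNull} and the notation of its proof. Multiplication by $t^C$ maps $F_0$ into $B$. Multiplication by $t^\kappa$ on $E$ factors through $B=E/H_1$. Together they give an equivariant map $F_0\to E$ which lifts $t^{C+\kappa}$. The obstruction to lifting it equivariantly to $F_1$ lies in a component of bounded degree of $H^1(G^2,\Hom_S(F_0,F_2))$. Now $S_k$ has a filtration with quotients $(\OO_{\le i}/\OO_{\le i-1})\otimes\OO_{\le k-i}$. So this component vanishes, by Proposition \ref{propInv}(1) and the K\"unneth formula.

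Putting $t=1$, we get a $G^2$-equivariant right inverse of $\partial_1$ on $X\times X$, of bounded degree. Applying the map $\pi\otimes\pi$ of Proposition \ref{propInv}(3) to its entries gives $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propMain}]
In a reduction, let $Y$ be the scheme of $A$-module structures on $eV$ with dimension vector $\alpha$. The natural map $GL(eV)\times X\to Y$ is a $G$-torsor, so $Y$ is a normal variety. By Lemma \ref{lemEpi}, the map $\Phi=\varphi^*:Y\to Y$ is a monomorphism of schemes. It is therefore injective and birational, hence an open immersion by Zariski's main theorem. Counting points over finite fields shows that it is surjective. So $\Phi$ is an automorphism of $Y$.

An element of $\ker\varphi$ acts by zero on every module in $\Phi(Y)=Y$. By Proposition \ref{propInv}(4) it vanishes in every reduction. So $\varphi$ is injective.

Let $a\in A$. We have $a\otimes1=1\otimes a$ in $A\otimes_{\varphi(A)}A$. By the zigzag lemma \cite{Isb}, there are rows $u,u_0$, columns $v,v_0$ and a matrix $T$, all over $A$, such that
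\[
a=u\,\varphi(T)\,v,\qquad u\,\varphi(T)=\varphi(u_0),\qquad\varphi(T)\,v=\varphi(v_0).
\]
Pass to a reduction. For $x\in X$ let $V_x$ be the corresponding module, and let $h(x)$ be the action of $a$ on $\Phi^{-1}(eV_x)$. Then $h:X\to\End_\FF(eV)$ is an equivariant polynomial map. An element $\varphi(b)$ acts on $\Phi^{-1}(eV_x)$ as $b$ acts on $eV_x$. Regard $u_0,T,v_0$ as matrices over $\OO(X)\subset S[t^{-1}]$, where now $r=1$. The three identities give
\[
h=u_0T^-v_0
\]
for every matrix $T^-$ over the fraction field of $S$ with $TT^-T=T$.

Choose $d$, independent of the reduction, such that $u_0,T,v_0$ have degree at most $d$ and $t^dT$ is a map between modules of size $d$. By Lemma \ref{lemDiv} we can take $T^-$ with a pole of order at most $\kappa$ along $t=0$. The order of the pole of an element of $\OO(X)$ is its degree. So $h$ has degree at most $C'=\kappa+2d$.

By Proposition \ref{propInv}(2), each $h(x)$ is a linear combination of the actions of paths of length at most $C'$. Thus on every module in $Y$ the element $a$ acts as some element of $\varphi(e\Pi_{\le C'}e)$. This space and $a$ lie in $\Pi_{\le d'}$, for some $d'$ independent of the reduction. By Proposition \ref{propInv}(4), $a\in\varphi(e\Pi_{\le C'}e)$ in every reduction, and hence over $\CC$. So $\varphi$ is surjective.
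\end{proof}

\section{Proof of Theorems \ref{thmK} and \ref{thmT}}

Let $A=A_{M_1,\dots,M_n;\mu}$ have $\chi<0$, and order each set as $M_i=\{m_{i0},m_{i1},\dots\}$. By \cite[Theorem 1]{Mel}, applied to the elements $x_i-m_{i0}$, we have $A=e_c\Pi e_c$. Here $Q$ has arrows $a_{ij}:(i,j)\to(i,j-1)$ with $(i,0)=c$, and
\[
\lambda_{ij}=m_{i,j-1}-m_{ij},\qquad\lambda_c=\mu-\sum_im_{i0}.
\]
Induction from the end of a leg shows that $a_{ij}^*a_{ij}$ is killed by the polynomial with roots $m_{ik}-m_{i,j-1}$, $k\ge j$. So it is invertible at the vertex $(i,j)$. In every module, $a_{i1}\cdots a_{ij}$ therefore identifies the space at $(i,j)$ with the sum of the eigenspaces of $x_i$ for the $m_{ik}$ with $k\ge j$. In particular, $A$ is a full corner.

We describe a dimension vector $\gamma$ by the multiplicities $\gamma_{i,m}$ of the eigenvalues $m\in M_i$. They satisfy $\sum_m\gamma_{i,m}=\gamma_c$ for each $i$. Let $o$ be the vector with $o_{i,m}=1/d_i$, and put $\gamma^\circ=\gamma-\gamma_co$. With the Euclidean norm in these coordinates,
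\begin{equation}\label{eqStar}
2q(\gamma)=\chi\gamma_c^2+\|\gamma^\circ\|^2,\qquad
\lambda\cdot\gamma=\mu\gamma_c-\sum_{i,m}m\,\gamma_{i,m}.
\end{equation}

\begin{lem}\label{lemK0}
The classes of the vertices form a basis of $K_0(A)=K_0(\Pi)$.
\end{lem}
\begin{proof}
They are independent by Lemma \ref{lemHC}. The algebra $\Pi^0(Q)$ is graded coherent \cite{Min}. (The grading in \cite{Min} counts starred arrows. For a tree it differs from the length grading only by reindexing the graded modules.) Let $\mathcal R$ be the Rees algebra of $\Pi$. Each $\mathcal R/t^k\mathcal R$ has a finite filtration by shifts of $\mathcal R/t\mathcal R=\Pi^0(Q)$, so it is also graded coherent.

Let $J$ be the kernel of an idempotent matrix over $\Pi$, with the induced filtration. Homogenize the matrix to an endomorphism $E$ of a free $\mathcal R$-module $F$, so that $E^2=t^kE$. Then $\gr J$ is the image of $\ker E$ in $F/tF$. If $Ev=t^{k+1}u$, then $E(v-tu)=0$. So $\gr J$ is also the image of the kernel of $E$ on $F/t^{k+1}F$, and it is finitely generated. By coherence and (F2), $\gr J$ has a finite resolution by finite sums of shifts of the $\Pi^0(Q)e_i$. It lifts to a resolution of $J$ by finite sums of the $\Pi e_i$.
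\end{proof}

Thus a homomorphism $\varphi:A\to A'$ induces a linear map $f$ from the lattice of dimension vectors of $A'$ to that of $A$, dual to $\varphi_*$. It describes $\varphi^*$ in every reduction. Since $\varphi(1)=1$, and by \eqref{eqDeg},
\begin{equation}\label{eqF}
(f\gamma)_c=\gamma_c,\qquad\lambda\cdot f\gamma=\deg\varphi\cdot(\lambda'\cdot\gamma).
\end{equation}

\begin{lem}\label{lemNonzero}
If $A$ has no nonzero finite dimensional representation, then $\deg\varphi\ne0$.
\end{lem}
\begin{proof}
Let $\beta$ be an interior vector for $A'$, and put $\gamma=f\beta\neq0$. By Proposition \ref{propX}, every reduction of $\Pi$ has a module of dimension $\ell\gamma$.

If $\lambda_i\ne0$, the reflection functor at $i$ is an equivalence which reflects both the weight and the dimension vectors, over any field \cite[Theorem 5.1]{CBH}. If $\lambda_i=0$, there is a one dimensional module. By our hypothesis, every sequence of reflection functors can therefore be applied to $\Pi$, and so to its suitable reductions. Hence the Weyl group orbit of $\gamma$ consists of nonnegative vectors.

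A vector $\gamma'$ of least height in this orbit has $(\gamma',\varepsilon_i)\le0$ for all $i$. No component of its support is Dynkin, so each one contains $c$, and the support is connected. Thus $\gamma$ is an imaginary root. If $\deg\varphi=0$, then $\lambda\cdot\gamma=0$ by \eqref{eqF}. But a positive root orthogonal to $\lambda$ is the dimension vector of a $\Pi$-module, by Kac's theorem and \cite[Theorem 3.3]{CB1}. This is a contradiction.
\end{proof}

\begin{prop}\label{propKneser}
Let $\varphi:A\to A'$ have nonzero degree. Then $\chi\le\chi'$. If $\chi=\chi'$, then the parameters are related as in Theorem \ref{thmT}, and $\varphi$ is an isomorphism.
\end{prop}
\begin{proof}
Let $v$ be a small rational vector for $A'$ with $v_c=0$, such that for each $i$ the numbers $v_{i,m}$ are distinct. Order each $M_i'$ so that they decrease. This can change $\Omega'$ only by a nonzero factor. Since $\chi'<0$, a positive multiple $\beta$ of $o'+v$ is interior.

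In a reduction, let $U=U_X$ be the generic $A'$-module of dimension $\alpha=\ell\beta$. Let $\gamma_1,\gamma_2,\dots$ be the dimension vectors of the composition factors of $\varphi^*U$. There are at most $\alpha_c$ of them. By Proposition \ref{propX}, \eqref{eqPull} and Lemma \ref{lemRank}, $p(\alpha)\le\sum p(\gamma_s)$. Put $u_s=\gamma_s/\alpha_c$ and $t_s=(u_s)_c$, numbered so that $t_1$ is the largest. Then $\sum u_s=f(o'+v)$ and $\sum t_s=1$, and \eqref{eqStar} gives
\[
\chi\sum_st_s^2+\sum_s\|u_s^\circ\|^2\le\chi'+\epsilon^2,\qquad\text{where }\epsilon^2=\|v\|^2+2/\ell .
\]
The left side is at least $\chi$, and $\epsilon$ can be made arbitrarily small. So $\chi\le\chi'$.

Suppose $\chi=\chi'$. Then $\|u_1^\circ\|\le\epsilon$ and $1-t_1\le1-\sum t_s^2\le\epsilon^2/|\chi|$. Multiplicities are nonnegative, so $\|u_s^\circ\|\le\sqrt n\,t_s$. Letting $\ell\to\infty$ we get
\[
\|f(o'+v)^\circ\|\le\|v\|+\sqrt n\,\|v\|^2/|\chi| .
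\]
By continuity this holds for all small real $v$ with $v_c=0$. Hence $fo'=o$, and $\|fv\|\le\|v\|$ whenever $v_c=0$.

A point $\mathbf m\in\prod M_i$ defines the vector $[\mathbf m]$ in which each $m_i$ has multiplicity one and all other multiplicities are zero. Among the integer vectors with $\gamma_c=1$, these are exactly the ones which minimize $\|\gamma^\circ\|^2$, and the minimum is $2-\chi$. Since $\chi=\chi'$, the map $f$ sends each such vector for $A'$ to such a vector for $A$, and it preserves the norms of the $[\mathbf m]^\circ$. These span the hyperplane $v_c=0$, so the contraction $f$ is isometric on it. Thus $f$ gives a map $\prod M_i'\to\prod M_i$ which preserves the number of coordinates in which two points differ.

Fix a point of $\prod M_i'$ and vary its $i$-th coordinate. The image then varies in a single coordinate $j(i)$. Different $i$ give different $j(i)$, and $d_{j(i)}\ge d_i'$. The equality $\chi=\chi'$ forces $n=n'$ and $d_{j(i)}=d_i'$. Renumber so that $j(i)=i$. By linearity, $f$ is given by bijections $\sigma_i:M_i'\to M_i$. With $\tau=\deg\varphi$, formulas \eqref{eqStar} and \eqref{eqF} give
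\[
\mu-\sum_i\sigma_i(m_i)=\tau\Big(\mu'-\sum_im_i\Big)\qquad\text{for all }\mathbf m\in\prod M_i' .
\]
Hence $\sigma_i(m)=\tau m+b_i$ and $\mu=\tau\mu'+\sum b_i$ for some $b_i\in\CC$.

The substitution $x_i\mapsto\tau x_i'+b_i$ is now an isomorphism $\theta:A\to A'$ which induces the same map $f$. So $\theta^{-1}\varphi$ has nonzero degree and acts trivially on $K_0(A)$. By Proposition \ref{propMain} it is an automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}]
The substitution $\theta$ shows that the condition is sufficient. Conversely, an isomorphism and its inverse have nonzero degree. So Proposition \ref{propKneser} gives $\chi=\chi'$, and then the required relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}]
By Lemma \ref{lemNonzero} and Proposition \ref{propKneser}, $\chi\le\chi'$, and equality implies that $\varphi$ is an isomorphism. The converse follows from Theorem \ref{thmT}.
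\end{proof}

\end{document}
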